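# Positivity of skew divided differences by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, for symmetric groups, and Bärligea, for all finite Coxeter groups, proved that skew divided difference operators are sums of products of divided differences of positive roots. Bärligea's theorem holds already in the Nichols algebra of the group. We give a half-page proof of the explicit positive formula, uniform in the type: solve the Leibniz rule for one of its terms, multiply out, and compare one coefficient. The argument works in any ring in which the skew elements are well defined.

## 1. The theorem

### 1.1. Notation

Let $(W,S)$ be a finite Coxeter system with root system $R$, positive roots $R^+$, simple roots $\beta_s$ $(s\in S)$, length function $\ell$ and longest element $w_0$. Products over sets of indices are taken in increasing order. We use three textbook facts [BB, Chapters 2–4].

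* **(F1)** $w_0^2=1$, and $\ell(w_0u^{-1})+\ell(u)=\ell(w_0)$ for all $u\in W$.
* **(F2)** If $s_1\cdots s_k$ is a reduced word, the roots $s_1\cdots s_{j-1}(\beta_{s_j})$ are positive and distinct.
* **(F3)** Suppose that ring elements $z_s$ $(s\in S)$ satisfy the *nilCoxeter relations*, namely $z_s^2=0$ and the braid relations. Then their product along a non-reduced word is $0$. Their product along a reduced word for $w$ depends only on $w$, and is written $z_w$.

### 1.2. The objects

**The Nichols algebra.** Let $V$ be the complex vector space with basis $x_\alpha$ $(\alpha\in R^+)$. Put $x_{-\alpha}=-x_\alpha$ and $x_s=x_{\beta_s}$. Let $W$ act by $u(x_\alpha)=x_{u\alpha}$, and give $x_\alpha$ the $W$-degree $s_\alpha$. The braiding is
$$\Psi(x_\alpha\otimes x_\gamma)=x_{s_\alpha\gamma}\otimes x_\alpha .$$
On $V^{\otimes n}$, let $\Psi_i$ be $\Psi$ acting in positions $i,i+1$. For a permutation $\sigma\in\mathfrak S_n$, let $\Psi_\sigma$ be the product of the $\Psi_i$ along a reduced word for $\sigma$. Put $[n]!=\sum_\sigma\Psi_\sigma$. The Nichols algebra is
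$$\mathscr B=\bigoplus_{n\ge0}V^{\otimes n}/\ker\,[n]! .$$
Like every Nichols algebra [AS], it has a coassociative coproduct $\Delta$, with $\Delta(x_\alpha)=x_\alpha\otimes1+1\otimes x_\alpha$. This is a ring homomorphism for the product
$$(a\otimes b)(c\otimes d)=a\,u(c)\otimes bd\qquad(b\text{ of $W$-degree }u).$$

The $x_s$ satisfy the nilCoxeter relations, and the $x_w$ are linearly independent [Baz, Theorem 6.3]. The *skew elements* $x_{w/v}\in\mathscr B$ are defined by
$$\Delta(x_w)=\sum_{v\in W}x_{w/v}\otimes x_v. \tag{1}$$
They vanish unless $v\le w$ in the Bruhat order.

Let $\bar{\mathscr S}$ be the antipode followed by reversal of monomials, multiplied by $(-1)^n$ in degree $n$. Explicitly,
$$\bar{\mathscr S}(x_{\gamma_1}\cdots x_{\gamma_n})=x_{\gamma_1}\,x_{s_{\gamma_1}\gamma_2}\cdots x_{s_{\gamma_1}\cdots s_{\gamma_{n-1}}\gamma_n}. \tag{2}$$

**The operators.** Let $P$ be the symmetric algebra of the complexified reflection representation. Put $\partial_\alpha f=(f-s_\alpha f)/\alpha$ and $\partial_s=\partial_{\beta_s}$. For a reduced word $w=r_1\cdots r_n$, Macdonald's *skew divided difference operator* [Mac, Chapter II] is
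$$\partial_{w/v}=v^{-1}\sum_I\varphi^I_1\cdots\varphi^I_n,\qquad \varphi^I_i=\begin{cases}r_i,&i\in I,\\ \partial_{r_i},&i\notin I.\end{cases} \tag{3}$$
Here $I$ runs over the sets of positions that form a reduced word for $v$. These operators are linear over $P^W$, so they also act on the coinvariant algebra.

The theorem below presupposes that these definitions make sense. For completeness, Section 4 checks this.

### 1.3. Statement

**Theorem 1** (Bärligea [Bä, Theorem 6.11, Corollary 6.12, Theorem 1.10]; Liu [L1] for symmetric groups). *Let $v,w\in W$.*

**(a)** *Let $vw_0=s_1\cdots s_k$ be a reduced word, and put $\alpha_j=s_1\cdots s_{j-1}(\beta_{s_j})$. Let $\mathcal J$ be the set of all $J\subseteq\{1,\dots,k\}$ such that deleting the letters in positions $J$ leaves a reduced word for $ww_0$. Then*
$$x_{w/v}=\sum_{J\in\mathcal J}\ \prod_{j\in J}x_{\alpha_j}. \tag{4}$$

**(b)** $x_{w/v}=\bar{\mathscr S}(x_{vw_0/ww_0})$.

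**(c)** *Let $w_0v=t_1\cdots t_k$ be a reduced word, and put $\gamma_j=t_k\cdots t_{j+1}(\beta_{t_j})$. Then*
$$\partial_{w/v}=\sum_J\ \prod_{j\in J}\partial_{\gamma_j},$$
*summed over all $J$ whose deletion leaves a reduced word for $w_0w$.*

By (F2), the roots $\alpha_j$ and $\gamma_j$ are positive. So $x_{w/v}$ and $\partial_{w/v}$ are polynomials with nonnegative integer coefficients in the generators attached to positive roots.

### 1.4. Previous proofs

Positivity for symmetric groups was conjectured by Kirillov [Ki, Conjecture 2], in the Fomin–Kirillov algebra [FK]. I know of two methods of proof.

The first is due to Liu [L1] and was extended by Bärligea [Bä]. To my knowledge it is the only existing proof of Theorem 1 in full generality. It uses:

* the Hopf pairing, and the left and right braided derivatives;
* the compatibility of $\bar{\mathscr S}$ with the coproduct, the pairing and the derivatives;
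* an evaluation of the pairing by saturated Bruhat chains;
* the identity $\bar{\mathscr S}(x_{w_0})=x_{w_0}$, obtained in [Bä] from nondegeneracy of the pairing;
* a formula for $\Delta(\bar{\mathscr S}(x_w))$.

The second, also due to Liu [L2, §3], is much shorter and treats the operators of the symmetric group. It has four steps:

1. Introduce inhomogeneous operators $\widetilde\partial_{w/v}$, built from $s+\partial_s$. Check that they are well defined by a rank-two calculation with the relations of type A.
2. Rearrange a one-step expansion into a positive recursion for $\widetilde\partial_{w/v}$.
3. Solve the recursion by descending induction on $v$.
4. Recover $\partial_{w/v}$ as the leading part of $\widetilde\partial_{w/v}$.

### 1.5. What is new

Theorem 1 is not new; the contribution is its proof in Sections 2 and 3. This proof uses none of the five ingredients of the first method. Of the Hopf structure it uses only that $\Delta$ is multiplicative.

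It shares with [L2] the idea of solving a one-step Leibniz identity for a different term. We do this once, for a generator, and then compute a single coefficient in two ways. There is no auxiliary family of operators to construct and verify, no recursion in $(v,w)$ to solve, and no passage to leading parts. The same computation covers all finite Coxeter groups, both in the Nichols algebra and for the operators.

The top coefficient plays the role of an integral, in the manner familiar from integrals on Hopf algebras [LS]. For the operators of the symmetric group, the case $w=w_0$ is essentially [Ki, Proposition 3(iv)].

Section 5 gives two by-products for simply laced $W$. The quadratic relations alone imply (4). Also, Bärligea's theorem on intervals of length two has a short proof that avoids the classification of root systems.

## 2. The proof

Let $K$ be a ring with a homomorphism $W\to K^\times$; we write $u$ for the image of $u\in W$. Suppose that $K$ contains elements $x_\alpha$ $(\alpha\in R)$ with
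$$x_{-\alpha}=-x_\alpha,\qquad u\,x_\alpha=x_{u\alpha}\,u\quad(u\in W). \tag{5}$$

Let $N$ be the nilCoxeter algebra over $K$. It has a $K$-basis $e_u$ $(u\in W)$ whose elements **commute with $K$**. The product $e_ue_v$ is $e_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$, and $0$ otherwise. We encode the Leibniz rule by the elements
$$Y_s=x_s+s\,e_s\in N\qquad(s\in S).$$

**Proposition 2.** *Suppose that the $Y_s$ satisfy the nilCoxeter relations. Define $x_{w/v}\in K$ by*
$$Y_w=\sum_{v\in W}x_{w/v}\,v\,e_v .$$
*Then formula (4) holds.*

*Proof.* By (5) we have $sx_s=-x_ss$. Multiplying the definition of $Y_s$ on the left by $s$ therefore gives
$$\boxed{\,e_s=x_s\,s+s\,Y_s\,}. \tag{6}$$
Since $e_s$ commutes with $K$, it follows that
$$e_s\cdot cZ=(c\,x_ss)\,Z+(c\,s)\,Y_sZ\qquad(c\in K,\ Z\in N).$$
Start from $Y_w$ and apply this rule with $s=s_1,\dots,s_k$ in turn. The result is
$$e_{s_k}\cdots e_{s_1}Y_w=\sum_{J\subseteq\{1,\dots,k\}}c_J\;Y_{s_{i_r}}\cdots Y_{s_{i_1}}Y_w. \tag{7}$$
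Here $i_1<\dots<i_r$ are the indices outside $J$. The coefficient $c_J$ is the word $s_1\cdots s_k$ with $s_j$ replaced by $x_{s_j}s_j$ for each $j\in J$. Moving the group elements to the right by (5) gives
$$c_J=\Big(\prod_{j\in J}x_{\alpha_j}\Big)\,vw_0. \tag{8}$$

Now compare the coefficients of $e_{w_0}$ in (7).

The left side is $e_{w_0v^{-1}}Y_w$. By (F1), its coefficient is $x_{w/v}\,v$.

On the right side, a product of $Y$'s along a non-reduced word is zero. A product of fewer than $\ell(w_0)$ of them does not involve $e_{w_0}$. Along a reduced word for $w_0$, the coefficient of $e_{w_0}$ is $w_0$. So, by (F1), the set $J$ contributes $c_Jw_0$ if $s_{i_r}\cdots s_{i_1}$ is a reduced word for $w_0w^{-1}$, and contributes $0$ otherwise. Reversing the word, this condition says that $J\in\mathcal J$. Hence
$$x_{w/v}\,v=\sum_{J\in\mathcal J}c_Jw_0=\sum_{J\in\mathcal J}\Big(\prod_{j\in J}x_{\alpha_j}\Big)v .$$
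Cancel $v$. ∎

For polynomials $f$ and $g$, identity (6) corresponds to
$$(\partial_sf)\,g=f\,\partial_sg+\partial_s(f\cdot sg).$$
This is integration by parts, and both of its signs are plus.

## 3. Theorem 1 from Proposition 2

It remains only to match notation.

**Part (a).** Take $K=\mathscr B\rtimes W=\bigoplus_{u\in W}\mathscr B u$, with $ua=u(a)u$. The subring $\bigoplus_u\mathscr B\otimes x_u$ of $\mathscr B\otimes\mathscr B$ has product
$$(a\otimes x_u)(b\otimes x_v)=a\,u(b)\otimes x_ux_v .$$
So $a\otimes x_u\mapsto a\,u\,e_u$ is a ring homomorphism from this subring to $N$. It sends $\Delta(x_s)$ to $Y_s$. Hence the $Y_s$ satisfy the nilCoxeter relations, because the $x_s$ do. It sends (1) to $Y_w=\sum_vx_{w/v}\,v\,e_v$, so the two definitions of $x_{w/v}$ agree. Proposition 2 gives (a). ∎

**Part (b).** Keep the same $K$. Multiplying out $Y_{vw_0}=Y_{s_1}\cdots Y_{s_k}$ gives
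$$x_{vw_0/ww_0}\;ww_0=\sum_{J\in\mathcal J}d_J ,$$
where $d_J$ is the word $s_1\cdots s_k$ with $s_j$ replaced by $x_{s_j}$ for each $j\in J$. Move the group elements to the right, and write $d_J=x_{\delta_1}\cdots x_{\delta_n}\,ww_0$.

The elements $x_\alpha s_\alpha$ obey the same commutation rule (5) as the $x_\alpha$. So the same moves give
$$c_J=(x_{\delta_1}s_{\delta_1})\cdots(x_{\delta_n}s_{\delta_n})\,ww_0=\bar{\mathscr S}(x_{\delta_1}\cdots x_{\delta_n})\,s_{\delta_1}\cdots s_{\delta_n}ww_0 .$$
Comparing with (8), we get $\bar{\mathscr S}(x_{\delta_1}\cdots x_{\delta_n})=\prod_{j\in J}x_{\alpha_j}$. Sum over $J\in\mathcal J$ and use (a). ∎

**Part (c).** Take $K=\operatorname{End}(P)^{\mathrm{op}}$. Represent $u\in W$ by the operator $u^{-1}$, and put $x_\alpha=\partial_\alpha$. Then (5) holds, because $\partial_{-\alpha}=-\partial_\alpha$ and $u\partial_\alpha u^{-1}=\partial_{u\alpha}$. Also $Y_s^2=x_s^2=0$.

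For a reduced word $w=r_1\cdots r_n$, definition (3) says that the coefficient of $e_{v^{-1}}$ in $Y_{r_n}\cdots Y_{r_1}$ is the operator $v\circ\partial_{w/v}$. This does not depend on the word, so the $Y_s$ satisfy the braid relations. It also shows that $\partial_{w/v}=x_{w^{-1}/v^{-1}}$ in $K$.

Apply Proposition 2 to $v^{-1}$, $w^{-1}$ and the reduced word $v^{-1}w_0=t_k\cdots t_1$. The root attached to the letter $t_j$ is $\gamma_j$. Products in $K$ are compositions in reverse order, so we obtain (c). ∎

**Example.** Let $S=\{s,t\}$ with $st$ of order $4$. Let $y_1,\dots,y_4$ be the generators attached by (F2) to the word $stst$, so that $y_1=x_s$ and $y_4=x_t$. The definition gives $x_{tst/t}=y_4y_1-y_3y_4$. Here $vw_0=sts$ and $ww_0=s$, so (4) gives $x_{tst/t}=y_1y_2+y_2y_3$.

**Remark.** We did not need the positive recursion of [L1] and [Bä, Corollary 6.15], but it is also immediate, by the rearrangement used in [L2]. Let $vs>v$. The coefficient of $e_{vs}$ in $Y_wY_s$ is $(x_{w/v}-x_{w/vs}\,x_{v\beta_s})\,vs$. Hence
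$$x_{w/v}=x_{w/vs}\,x_{v\beta_s}+\begin{cases}x_{ws/vs},&ws>w,\\0,&ws<w.\end{cases}$$

## 4. The definitions make sense

The facts in this section are known, and they are needed even to state Theorem 1. We prove them to show that no difficulty is hidden there.

### 4.1. The elements $x_w$

Decomposing $\mathfrak S_n$ into cosets of $\mathfrak S_1\times\mathfrak S_{n-1}$ gives
$$[n]!=(1\otimes[n-1]!)\,(1+\Psi_1+\Psi_1\Psi_2+\dots+\Psi_1\cdots\Psi_{n-1}).$$
So for $n\geq1$ the second factor induces an *injective* map $D:\mathscr B^n\to V\otimes\mathscr B^{n-1}$, given by
$$D(x_{\gamma_1}\cdots x_{\gamma_n})=\sum_{i=1}^nx_{s_{\gamma_1}\cdots s_{\gamma_{i-1}}\gamma_i}\otimes x_{\gamma_1}\cdots\widehat{x_{\gamma_i}}\cdots x_{\gamma_n}. \tag{9}$$

First, $D(x_s^2)=x_s\otimes x_s-x_s\otimes x_s=0$, so $x_s^2=0$.

Next let $s\ne t$, and let $m$ be the order of $st$. Write $p_n=x_sx_tx_s\cdots$ and $q_n=x_tx_sx_t\cdots$, each with $n$ factors. Deleting an interior factor of $p_m$ creates a square, so only the terms $i=1$ and $i=m$ of (9) survive. The root in the term $i=m$ is positive by (F2). Its reflection is $(st)^{m-1}s=t$, so it equals $\beta_t$. Thus
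$$D(p_m)=x_s\otimes q_{m-1}+x_t\otimes p_{m-1}.$$
This is symmetric in $s$ and $t$, so $p_m=q_m$.

Finally, let $s$ be the first letter of a reduced word for $w\neq1$. By (9) and (F2), the component of $D(x_w)$ along $x_s$ is $x_s\otimes x_{sw}$. So $x_w\ne0$, by induction on length. The $x_w$ have distinct $W$-degrees and are therefore linearly independent.

### 4.2. The map $\bar{\mathscr S}$

This map occurs only in part (b). Formula (2) defines it on $V^{\otimes n}$, and we must show that it preserves $\ker[n]!$.

In degree two, put $\delta=s_\alpha\gamma$. The maps $\Psi$, $\bar{\mathscr S}$, $\Psi$ act successively as
$$x_\alpha\otimes x_\gamma\ \mapsto\ x_\delta\otimes x_\alpha\ \mapsto\ x_\delta\otimes x_{s_\delta\alpha}\ \mapsto\ x_\alpha\otimes x_\delta=\bar{\mathscr S}(x_\alpha\otimes x_\gamma).$$
Since $\Psi$ is $W$-equivariant and preserves $W$-degree, we get $\Psi_i\bar{\mathscr S}\Psi_i=\bar{\mathscr S}$ in every degree. Let $\sigma_0$ be the longest element of $\mathfrak S_n$. Then
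$$\Psi_\sigma\bar{\mathscr S}=\bar{\mathscr S}\,(\Psi_{\sigma^{-1}})^{-1}=\bar{\mathscr S}\,\Psi_{\sigma_0}^{-1}\Psi_{\sigma_0\sigma}.$$
Summing over $\sigma$ gives $[n]!\,\bar{\mathscr S}=\bar{\mathscr S}\,\Psi_{\sigma_0}^{-1}[n]!$, as required.

### 4.3. The operators $\partial_{w/v}$

It is classical that the $\partial_s$ satisfy the nilCoxeter relations [Hi, Chapter IV]. Iterating $\partial_s(fg)=f\,\partial_sg+(\partial_sf)(sg)$ along a reduced word for $w$ gives
$$\partial_w(fg)=\sum_v(\partial_vf)\,(v\,\partial_{w/v}\,g),$$
with $\partial_{w/v}$ as in (3).

Over the fraction field of $P$, the operator $\partial_v$ is a nonzero multiple of $v$ plus a combination of shorter elements of $W$. Distinct field automorphisms are linearly independent, so the $\partial_v$ are linearly independent too. The displayed identity therefore determines $\partial_{w/v}\,g$, independently of the word.

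## 5. Two by-products

This section is not needed for Theorem 1. Assume that $W$ is simply laced, so that every product $st$ has order at most $3$.

Let $\mathcal E$ be the ring generated over $\mathbb Z$ by elements $x_\alpha=-x_{-\alpha}$ $(\alpha\in R)$, subject to
$$x_\alpha^2=0,\qquad x_\alpha x_\beta=x_\beta x_\alpha\ \ (\alpha\perp\beta),\qquad x_\alpha x_\beta=x_\beta x_{\alpha+\beta}+x_{\alpha+\beta}x_\alpha\ \ (\alpha+\beta\in R).$$
In type A this is the Fomin–Kirillov algebra. These relations lie in $\ker(1+\Psi)$, so they also hold in $\mathscr B$.

**Corollary 3.** *Proposition 2 applies to $K=\mathcal E\rtimes W$. Thus the skew elements are well defined in $\mathcal E$ and satisfy (4) there.*

*Proof.* We have $Y_s^2=x_s^2=0$. Clearly $Y_sY_t=Y_tY_s$ when $st$ has order $2$.

If $st$ has order $3$, put $a=x_s$, $b=x_t$ and $c=x_{\beta_s+\beta_t}$. Then
$$Y_sY_tY_s=aba+(ab-ca)\,s\,e_s+ac\,t\,e_t+b\,st\,e_{st}+a\,ts\,e_{ts}+sts\,e_{sts}.$$
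The relations give $ab-ca=bc$, $\ ba-cb=ac$ and $aba=bca=bab$. So the expression is unchanged when $(s,a)$ and $(t,b)$ are interchanged. ∎

In type A this is Kirillov's conjecture, as proved in [L1]. The case $v=1$, $w=w_0$ reads $x_{w_0}=x_{\alpha_1}\cdots x_{\alpha_k}$. So the identity $\bar{\mathscr S}(x_{w_0})=x_{w_0}$ follows from quadratic relations in all simply laced types. This answers the question in [Bä, Remark 6.6] for those types.

The next statement is the existence part of [Bä, Theorem 7.5]. Its proof there rests on an appendix that uses the generalized lifting property and case checks in types $E_6$, $E_7$ and $E_8$.

**Corollary 4.** *If $v\le w$ and $\ell(w)-\ell(v)=2$, then $x_{w/v}\in\mathscr B$ is a product of two generators attached to distinct positive roots.*

*Proof.* By (9) and the strong exchange property, $D(x_w)=\sum x_\gamma\otimes x_{s_\gamma w}$, summed over the $\gamma\in R^+$ with $s_\gamma w\lessdot w$. The map $D$ is the component of $\Delta$ in $V\otimes\mathscr B$. So coassociativity gives $D(x_{w/v})=\sum x_\gamma\otimes x_{s_\gamma w/v}$, over the same $\gamma$. Iterating $n=\ell(w)-\ell(v)$ times, we obtain
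$$[n]!\,x_{w/v}=\sum x_{\gamma_1}\otimes\dots\otimes x_{\gamma_n}, \tag{10}$$
summed over the saturated chains $w\gtrdot s_{\gamma_1}w\gtrdot\dots\gtrdot s_{\gamma_n}\cdots s_{\gamma_1}w=v$, with all $\gamma_i\in R^+$. Hence every coefficient of $[n]!\,x_{w/v}$ in the tensor basis is $0$ or $1$, and not all are $0$. (This is the chain formula of [Bä, Proposition 8.4]. It holds for every finite $W$ and every $v\le w$, and shows that $x_{w/v}\neq0$.)

Now let $n=2$. By (4), $x_{w/v}$ is a sum of monomials $x_\alpha x_\gamma$ with $\alpha\neq\gamma$ positive. Each satisfies $s_\alpha s_\gamma=wv^{-1}$, since deleting the letters $i<j$ multiplies $vw_0$ on the left by $s_{\alpha_i}s_{\alpha_j}$. All these pairs span the same plane, namely the image of $1-wv^{-1}$. The roots in this plane form a system of type $A_1\times A_1$ or $A_2$.

In the first case $x_{w/v}=p\,x_\alpha x_\gamma$ for some integer $p$, and (10) forces $p=1$.

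In the second case, name the positive roots of the plane $\alpha,\beta,\alpha+\beta$ so that $wv^{-1}=s_\alpha s_\beta$. Call their generators $a,b,c$. The possible monomials are $bc$, $ca$ and $ab=bc+ca$. So $x_{w/v}=p\,bc+q\,ca$ for some integers $p,q$, and
$$[2]!\,x_{w/v}=p\;a\otimes b+(p-q)\;b\otimes c+q\;c\otimes a .$$
By (10), $(p,q)$ is $(1,0)$ or $(1,1)$. Thus $x_{w/v}$ equals $bc$ or $ab$. ∎
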